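\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.25cm]{geometry}
\usepackage{hyperref}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The sprinkled USF on $\ZZ^d$ is diffusive, with an explicit diffusion constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for $d\geq2$ the union of a uniform spanning forest (USF) of $\ZZ^d$ and an $\eps$-percolation on a second, independent USF has spectral dimension $d$, and that almost surely its random walk converges to Brownian motion. This answers both parts of a question of Archer, Nachmias, Shalev and Tang. We also find the limiting variance: it is asymptotic to $\eps/d$ as $\eps\to0$. The key is that a closely related model is exactly solvable. The union of the USF and an independent $p$-Bernoulli percolation has effective conductivity exactly $p$, for every $p\in(0,1]$ and every $d\geq2$.
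\end{abstract}

\section{Introduction}

The \emph{wired uniform spanning forest} (WUSF) of $\ZZ^d$ is the weak limit of uniform spanning trees of large boxes whose complement has been glued to one vertex; see \cite[Chapters 4 and 10]{LP} for background. Throughout, $d\geq2$, the forests $\cF$ and $\cF'$ are independent samples of the WUSF, and $\omega_p$ is an independent $p$-Bernoulli bond percolation. Keeping each edge of $\cF'$ independently with probability $\eps$ gives the \emph{$\eps$-WUSF} $\cF'_\eps$. A spanning subgraph of $\ZZ^d$ is \textbf{everywhere percolating} if it has no finite component.

Random walk on $\cF$ is very different from random walk on $\ZZ^d$. It is recurrent \cite{Morris}, and its spectral dimension is $16/13$ for $d=2$ \cite{BM} and $4/3$ for $d\geq5$ \cite{Hutch}. Archer, Nachmias, Shalev and Tang \cite{ANST} showed that recurrence is fragile: for $d\geq3$ the graph $\cF\cup\cF'_\eps$ is connected and transient. They asked whether its spectral dimension is $d$ and whether its random walk scales to Brownian motion \cite[Question 1.4]{ANST}. Benjamini and Tassion \cite[Section 1.2]{BT} had earlier asked about diffusivity on $\Lambda\cup\omega_p$ for an arbitrary everywhere percolating $\Lambda$. Our first theorem covers both settings. We write $P^H_x$ for the law of the discrete time simple random walk $(X_t)$ on $H$ started at $x$.

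\begin{theorem}\label{thm:walk}
Let $\eps\in(0,1]$, let $\Lambda$ be an everywhere percolating subgraph of $\ZZ^d$, deterministic or independent of $\cF'_\eps$, and let $H$ be a random subgraph of $\ZZ^d$ containing $\Lambda\cup\cF'_\eps$.
\begin{enumerate}
\item[(i)] There are $c,C,\delta>0$ depending only on $d$ and $\eps$, and random variables $N_x$ with $\PP(N_x>t)\leq Ce^{-t^\delta}$, such that for all $x,y\in\ZZ^d$ and all integers $t\geq N_x$,
\begin{align*}
P^H_x(X_t=y)&\leq Ct^{-d/2}e^{-c|x-y|^2/t},\\
P^H_x(X_t=y)+P^H_x(X_{t+1}=y)&\geq ct^{-d/2}e^{-C|x-y|^2/t}\qquad\text{if }|x-y|\leq ct^{2/3}.
\end{align*}
\item[(ii)] If $H$ is stationary and ergodic, then for almost every $H$ the process $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\geq0}$ converges in law under $P^H_0$ to a Brownian motion with a deterministic, positive definite covariance matrix.
\end{enumerate}
\end{theorem}

The WUSF is mixing and invariant under the symmetries of the lattice, and $\omega_p$ can be coupled to contain $\cF'_p$. We therefore obtain the following.

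\begin{corollary}\label{cor:question}
Let $H$ be $\cF\cup\cF'_\eps$ or $\cF\cup\omega_p$, with $\eps,p\in(0,1]$. Almost surely $H$ has spectral dimension $d$, and its rescaled random walk converges to a Brownian motion with covariance $\sigma^2(H)I$, where $\sigma^2(H)>0$ is deterministic.
\end{corollary}

Our main results identify $\sigma^2$. They are most simply stated for the \emph{effective conductivity}
\[
a(H)=\tfrac12\sigma^2(H)\,\EE[\deg_H(0)],
\]
which is also the energy dissipated per unit volume under a unit voltage gradient (Claim \ref{cl:limit}). Thus $a(\ZZ^d)=1$.

\begin{theorem}\label{thm:exact}
For every $d\geq2$ and every $p\in(0,1]$,
\[
a(\cF\cup\omega_p)=p,\qquad\text{equivalently}\qquad\sigma^2(\cF\cup\omega_p)=\frac{p}{1+(d-1)p}.
\]
\end{theorem}

\begin{theorem}\label{thm:asymp}
For every $d\geq2$, both $a(\cF\cup\cF'_\eps)$ and $\sigma^2(\cF\cup\cF'_\eps)$ equal
\[
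\frac{\eps}{d}\Big(1+O\big(\eps^{1/(4d+7)}\big)\Big)\qquad\text{as }\eps\to0.
\]
\end{theorem}

If the WUSF is viewed as a critical model and $\eps$ as the distance from criticality, Theorem \ref{thm:asymp} says that the conductivity exponent equals $1$ in every dimension. This includes $d=3$, where no exact value is known for the growth exponent of loop-erased random walk. For Bernoulli percolation the corresponding problem is delicate even in high dimensions; see \cite{GHL}.

Effective conductivities can rarely be computed. The classical exceptions are layered media and self-dual planar media \cite{Dykhne}. For a lattice in which a fraction $s$ of the edges conduct, effective medium theory \cite{Kirk} offers the approximation $(ds-1)/(d-1)$, which vanishes at $s=1/d$. Now $1/d$ is the density of $\cF$, and $\cF\cup\omega_p$ has density $s=\frac1d+p(1-\frac1d)$, for which the approximation returns $p$. So for this model effective medium theory is exact, all the way down to its threshold.

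For supercritical Bernoulli percolation, Theorem \ref{thm:walk}(i) is due to Barlow \cite{Barlow} and Theorem \ref{thm:walk}(ii) was proved in \cite{SS,BB,MP}. Models satisfying decoupling inequalities are treated in \cite{Sap}; we assume nothing of that kind about $\Lambda$. Our proof combines the connectivity estimate of \cite{BT} with Barlow's criterion, and uses devices from \cite{ADS,BS}. Random walk on another enlargement of the forest, the graph induced by one tree, was recently studied in \cite{LLP}.

Theorem \ref{thm:exact} starts from the fact that a uniform spanning tree together with a Bernoulli percolation is a Bernoulli percolation biased by its number of spanning trees. This fact, and the Cauchy--Binet computation that goes with it, are familiar in linear regression under the name of volume sampling \cite{DW,DLM}. In infinite volume the computation directly gives only $a\geq p$, and we prove the reverse bound by a differential inequality. Theorem \ref{thm:asymp} follows by showing that sprinkled edges which fall near each other contribute little to the conductivity.

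We do not address the conjecture of \cite{ANST} about general transitive graphs. On $\ZZ^d$, a natural next step is to locate the crossover between the two types of behaviour.

\begin{question}
Let $m_\eps(t)$ be the annealed mean of $|X_t|^2$ on $\cF\cup\cF'_\eps$. Is $m_\eps(t)$ comparable to $m_0(t)+\eps t$, uniformly in $\eps$ and $t$?
\end{question}

\subsection{Comparison with Bernoulli percolation}

Since $\cF'_\eps$ has no cycles, it dominates no non-trivial Bernoulli percolation. It can nevertheless reproduce all the connections of one. Fix an integer $L\geq2$ and call two distinct edges \emph{close} if their $\ell^\infty$ distance is at most $L$. The \emph{$L$-clusters} of a set of edges are its components for this relation. An edge of the set is \emph{isolated} if it forms an $L$-cluster by itself.

\begin{lemma}\label{lem:coupling}
Let $\eps\leq1/2$ and let $p,q\geq0$ satisfy $dp/(1-1/L)+8dq\leq\eps$. Let $\omega,\omega'$ be independent Bernoulli percolations with parameters $p,q$ on a finite set $E$ of edges of $\ZZ^d$. The pair $(\omega,\omega')$ can be coupled with $\cF'_\eps$ so that
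\begin{enumerate}
\item[(a)] every isolated edge of $\omega$ belongs to $\cF'_\eps$, and
\item[(b)] the endpoints of every edge of $\omega'$ are joined by a path in $(\omega\cup\omega')\cap\cF'_\eps$.
\end{enumerate}
If $p=0$, then $E$ may be the set of all edges.
\end{lemma}

\subsection{Organization and notation}

We prove Lemma \ref{lem:coupling} in Section \ref{sec:coupling}, and Theorems \ref{thm:walk}, \ref{thm:exact} and \ref{thm:asymp} in Sections \ref{sec:walk}, \ref{sec:exact} and \ref{sec:asymp}.

We identify spanning subgraphs with their edge sets. We write $|x|$ for the $\ell^\infty$ norm, $B_r^x=\{y\in\ZZ^d:|y-x|\leq r\}$ and $B_r=B_r^0$. Each edge $e=(e^-,e^+)$ is oriented in the positive coordinate direction, $\nabla f(e)=f(e^+)-f(e^-)$, and $e_1,\dots,e_d$ are the edges with $e^-=0$. Let $G_n$ be the graph obtained from $\ZZ^d$ by gluing the vertices outside $B_n$. Its edge set $E_n$ consists of the edges meeting $B_n$, and has $b_n=(2n+2)(2n+1)^{d-1}$ edges in each direction. Let $T_n$ be a uniform spanning tree of $G_n$.

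We use the following facts from \cite{LP}. The tree $T_n$ converges weakly to $\cF$ and is stochastically dominated by $\cF\cap E_n$, and $\PP(e\in\cF)=1/d$. By Kirchhoff's formula, an edge belongs to the weighted spanning tree of a finite network with probability equal to its conductance times the effective resistance across it. In particular the resistances across the edges of a finite graph sum to the number of vertices minus the number of components (Foster's identity).

\section{Proof of Lemma \ref{lem:coupling}}\label{sec:coupling}

Let $r_L$ be the effective resistance across $e_1$ in $G_L$, and put $n=\lfloor L/2\rfloor$. Every edge of $E_n$ has an endpoint $x$ with $B_n\subseteq B_L^x$, so its resistance in $G_n$ is at most $r_L$. Foster's identity gives
\begin{equation}\label{eq:rL}
r_L\geq\frac{|B_n|}{db_n}\geq\frac1d\Big(1-\frac1L\Big).
\end{equation}

Take $N$ so large that $B_L^x\subseteq B_N$ for all endpoints $x$ of edges of $E$, and let $T\subseteq\cF'$ be a copy of $T_N$. To \emph{test} an edge $e$ at level $s\leq1/2$, we toss a fresh coin with success probability $s$, and \emph{accept} $e$ if the coin succeeds and $e\in T$. We record only whether $e$ was accepted. Suppose the edges and levels are chosen as functions of the record. By Bayes' rule, given the record, $T$ is the weighted spanning tree of the network in which accepted edges are contracted and each failed test at level $s$ multiplies the conductance of its edge by $1-s$. All conductances in this network are at most $1$.

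\emph{First stage.} Go through the edges $e\in E$ in a fixed order. If some accepted edge is close to $e$, sample $\omega(e)$ independently. Otherwise $e$ has conductance $1$, and all contracted edges lie outside $B_L^{e^-}$. By Rayleigh monotonicity the conditional probability that $e\in T$ is then at least $r_L$. Test $e$ at the level, at most $p/r_L$, which makes the acceptance probability exactly $p$, and put $e$ in $\omega$ if and only if it is accepted. This produces a $p$-Bernoulli percolation $\omega$ whose isolated edges have all been accepted. The accepted edges are disjoint, so they partition the vertices into \emph{cells} of size one or two.

\emph{Second stage.} Pick an unvisited cell meeting $E$ and grow a cluster from it as follows. As long as some edge $e\in E$, not yet tested in this stage, leads from the cluster to an unvisited cell, test $e$. If it is accepted, add that cell to the cluster and declare it visited. When no such edge remains, start a new cluster.

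At the time of its test, $e$ has conductance at least $1/2$. The unvisited cell is a vertex of the contracted network with at most $4d$ incident edges, so the resistance across $e$ is at least $1/(4d)$. The conditional probability that $e\in T$ is thus at least $1/(8d)$. Choose the level, at most $8dq$, which makes the acceptance probability exactly $q$, and put $e$ in $\omega'$ if and only if it is accepted. Finally, sample $\omega'$ independently on the edges not tested in this stage; each of these has both endpoints in one cluster. Then $\omega'$ is a $q$-Bernoulli percolation independent of $\omega$, and the endpoints of each of its edges are joined by accepted edges.

Realize the coins of the two stages by independent uniform variables $U(e)$ and $U'(e)$. Every accepted edge lies in $\cF'$ and satisfies $U(e)\leq p/r_L$ or $U'(e)\leq8dq$. By \eqref{eq:rL} the last event has probability at most $\eps$, so we may take $\cF'_\eps$ to contain all accepted edges. This proves (a) and (b).

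If $p=0$, let $E$ increase to the whole lattice and take a subsequential weak limit of the couplings. Since $q<1/(2d)$, the clusters of $\omega'$ are finite. For each finite connected edge set $S$, the event that $S$ is a cluster of $\omega'$ which is not spanned by $S\cap\cF'_\eps$ is a cylinder event of probability zero. Hence (b) survives the limit.\qed

\section{Proof of Theorem \ref{thm:walk}}\label{sec:walk}

In this section constants depend only on $d$ and $\eps$, and we may assume $\eps\leq1/2$. Apply Lemma \ref{lem:coupling} with $p=0$ and $q=\eps/(8d)$, taking $(\omega',\cF'_\eps)$ independent of $\Lambda$. Let $\rho(x)$ be the least integer $r\geq1$ such that all vertices of $B_r^x$ are connected by $\Lambda\cup\omega'$ inside $B_{2r}^x$, and every cluster of $\omega'$ meeting $B_{2r}^x$ is contained in $B_{3r}^x$. By Lemma \ref{lem:coupling}(b),
\begin{equation}\label{eq:detour}
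x\text{ is joined to each of its $2d$ lattice neighbours by a path of $H$ inside }B^x_{3\rho(x)}.
\end{equation}
Benjamini and Tassion \cite[Lemma 1.1]{BT} proved that for $d\geq2$ the first requirement fails at radius $r$ with probability at most $Ce^{-c\sqrt r}$, uniformly over everywhere percolating $\Lambda$. The second fails with exponentially small probability because $2dq<1$. Hence
\begin{equation}\label{eq:tail}
\PP(\rho(x)>r\mid\Lambda)\leq Ce^{-c\sqrt r}.
\end{equation}
In particular $H$ is almost surely connected. Put $k=d(2d+1)/2$.

\begin{claim}\label{cl:average}
There are $C,\delta>0$ such that for every finite $S\subset\ZZ^d$,
\[
\PP\Big(\sum_{x\in S}\rho(x)^k>C|S|\Big)\leq Ce^{-|S|^\delta}.
\]
\end{claim}

\begin{proof}
Condition on $\Lambda$ and put $\ell=\lceil|S|^{1/(4d+4k)}\rceil$. By \eqref{eq:tail}, outside an event of probability $C|S|e^{-c\sqrt\ell}$ we may replace $\rho$ by $\rho\wedge\ell$ on $S$. The variable $(\rho(x)\wedge\ell)^k$ has bounded mean and is determined by $\omega'$ in $B^x_{3\ell+1}$. So $S$ splits into $(C\ell)^d$ classes, within each of which these variables are independent. By Hoeffding's inequality, the sum over one class exceeds its mean by $|S|/(C\ell)^d$ with probability at most $\exp(-c|S|\ell^{-2d-2k})\leq\exp(-c'|S|^{1/2})$. A union bound finishes the proof.
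\end{proof}

\subsection{Proof of Theorem \ref{thm:walk}(i)}

Let $d_H$ be the graph distance in $H$ and $D(y,r)=\{z:d_H(y,z)<r\}$. Given constants $C_V,C_P,C_W$, call $D(y,r)$ \emph{good} if $|D(y,r)|\geq C_Vr^d$ and, for every function $f$,
\[
\min_{\alpha\in\RR}\sum_{z\in D(y,r)}(f(z)-\alpha)^2\leq C_Pr^2\sum_{e\in H,\ e\subseteq D(y,C_Wr)}\nabla f(e)^2.
\]
We use Barlow's criterion \cite[Theorem 5.7]{Barlow} in the discrete time form of \cite[Theorem 2.2(b)]{BH}; degree weights are immaterial since degrees are bounded. Suppose that for every $R\geq R_0$, all balls $D(y,r)\subseteq D(x,R)$ with $R^{1/(3d+6)}\leq r\leq R$ are good. Then for $t\geq R_0^2$ the two bounds of Theorem \ref{thm:walk}(i) hold with $d_H(x,y)$ in place of $|x-y|$, the upper bound for all $y$ and the lower bound when $d_H(x,y)^{3/2}\leq t$. The constants depend only on $d,C_V,C_P,C_W$.

For an integer $R$ put $m=R^{1/(6d+12)}$, and consider the event that for all $y,z\in B^x_{4R}$ and all $m\leq r\leq4R$,
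\begin{equation}\label{eq:regular}
\sum_{v\in B_r^y}\rho(v)^k\leq C_1r^d\qquad\text{and}\qquad d_H(y,z)\leq C_1(|y-z|\vee m).
\end{equation}
By \eqref{eq:detour}, $d_H(y,z)$ is at most the sum of $(7\rho)^d$ along a lattice geodesic from $y$ to $z$. Apply Claim \ref{cl:average} to boxes and to geodesics, enlarging the latter to have at least $m$ vertices. For $C_1$ large, this shows that \eqref{eq:regular} fails with probability at most $Ce^{-R^{\delta}}$, for some smaller $\delta>0$. So there is a random $R_0=R_0(x)$, with a stretched exponential tail, such that \eqref{eq:regular} holds for all $R\geq R_0$. We take $R_0$ larger than a suitable constant.

Let $R\geq R_0$, $y\in B_R^x$ and $m^2/2\leq r\leq R$. We check that $D(y,r)$ is good; the factor $1/2$ allows for rounding a real $R$ up to an integer. Put $Q=B_r^y$. By \eqref{eq:regular},
\[
B^y_{r/(2C_1)}\subseteq D(y,r)\subseteq Q,\qquad B^y_{2r}\subseteq D(y,3C_1r),\qquad\max_Q\rho\leq(C_1r^d)^{1/k}\leq r/3.
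\]
The first inclusion gives the volume bound. Let $g(v)$ be the maximum of $|f(v')-f(v)|$ over the lattice neighbours $v'$ of $v$. By \eqref{eq:detour} and Cauchy--Schwarz,
\[
\sum_{v\in Q}\frac{g(v)^2}{\rho(v)^{2d+1}}\leq C\sum_{e\in H}\nabla f(e)^2\sum_{v\in Q:\ e\subseteq B^v_{3\rho(v)}}\rho(v)^{-d-1}\leq C\sum_{e\in H,\ e\subseteq B^y_{2r}}\nabla f(e)^2,
\]
since $\sum_v(1+|v-e^-|)^{-d-1}<\infty$. As in \cite{ADS}, we now apply the Sobolev--Poincar\'e inequality of the full lattice box $Q$ with exponent $s=2d/(d+2)\geq1$, followed by H\"older's inequality:
\[
\min_\alpha\sum_Q(f-\alpha)^2\leq C\Big(\sum_Qg^s\Big)^{2/s}\leq C\Big(\sum_Q\rho^k\Big)^{2/d}\sum_Q\frac{g^2}{\rho^{2d+1}}.
\]
The first factor on the right is at most $Cr^2$, so $D(y,r)$ is good.

Finally, \eqref{eq:regular} gives $|x-y|\leq d_H(x,y)\leq C_1(|x-y|\vee R_0)$ for every $y$. The assertion follows with $N_x=CR_0(x)^2$.\qed

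\subsection{Proof of Theorem \ref{thm:walk}(ii)}\label{sec:corrector}

A \emph{stationary function} is one of the form $\psi(x)=\Psi(H-x)$ with $\Psi$ bounded and measurable. For $\xi\in\RR^d$ define
\begin{equation}\label{eq:variational}
a_\xi=\inf_{\psi\text{ stationary}}\ \sum_{i=1}^d\EE\big[\one_{\{e_i\in H\}}(\xi_i+\nabla\psi(e_i))^2\big].
\end{equation}
This is the squared distance from a vector to a subspace of a Hilbert space. Along a minimizing sequence $\psi_l$, the fields $\one_H\nabla\psi_l$ therefore converge in $L^2$. For any $f$ whose gradient is a stationary field, \eqref{eq:detour}, \eqref{eq:tail} and Cauchy--Schwarz give
\begin{equation}\label{eq:L1}
\EE|\nabla f(e_i)|\leq\sum_e\PP(e\subseteq B_{3\rho(0)})^{1/2}\,\big\|\one_{\{e\in H\}}\nabla f(e)\big\|_2\leq C\max_{i'}\big\|\one_{\{e_{i'}\in H\}}\nabla f(e_{i'})\big\|_2.
\end{equation}
So $\nabla\psi_l$ converges in $L^1$ on every edge of $\ZZ^d$, to the gradient of a function $\chi$ with $\chi(0)=0$. This function depends linearly on $\xi$. Put $u(x)=\xi\cdot x+\chi(x)$ and $j=\one_H\nabla u$. The orthogonality relations for \eqref{eq:variational} say that $u$ is harmonic on $H$ and that
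\begin{equation}\label{eq:flux}
a_\xi=\sum_i\EE[j(e_i)^2]=\sum_i\xi_i\,\EE[j(e_i)].
\end{equation}
Since $\EE\nabla u(e_i)=\xi_i$, applying \eqref{eq:L1} to $u$ gives $a_\xi\geq c|\xi|^2$.

We next show that almost surely
\begin{equation}\label{eq:sublinear}
\max_{B_n}|\chi|=o(n).
\end{equation}
Let $\bar\chi_n$ be the average of $\chi$ over $B_n$. Apply the $\ell^1$ Poincar\'e inequality of the box to $\chi-\psi_l$. Since $\psi_l$ is bounded, the ergodic theorem gives
\[
\limsup_{n\to\infty}n^{-d-1}\sum_{B_n}|\chi-\bar\chi_n|\leq C\sum_i\EE|\nabla(\chi-\psi_l)(e_i)|,
\]
and the right side tends to $0$ as $l\to\infty$. It follows that $\bar\chi_{2n}-\bar\chi_n=o(n)$. Summing over dyadic scales, we get $\sum_{B_n}|\chi|=o(n^{d+1})$.

To pass to the maximum we average on a smaller scale, as in \cite{BS}. Fix $\eta\in(0,1)$ and let $t=\lceil\eta^2n^2\rceil$. By Borel--Cantelli, once $n$ is large we have $t\geq N_x$ for all $x\in B_n$. For such $x$, harmonicity of $u$ and part (i) give
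\begin{align*}
|\chi(x)|&\leq\sum_yP^H_x(X_t=y)\big(|\xi\cdot(y-x)|+|\chi(y)|\big)\\
&\leq C|\xi|\eta n+C(\eta n)^{-d}\sum_{l\geq1}e^{-c(l-1)^2}\sum_{B_{(l+1)n}}|\chi|.
\end{align*}
The last term is $o(n)$. As $\eta$ is arbitrary, \eqref{eq:sublinear} follows.

The conclusion is now the standard martingale argument, as in \cite{BB}. Under the law of $H$ biased by $\deg_H(0)$, the environment seen from the walker is stationary and ergodic. For almost every $H$, the martingale functional central limit theorem therefore applies to $u(X_t)$, jointly in $\xi$, with variance per step $2a_\xi/\EE[\deg_H(0)]$. By \eqref{eq:sublinear}, the process $\xi\cdot X_t$ has the same scaling limit.\qed

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

From now on $\xi$ is the first unit vector, and we also write $\xi(e)=e^+_1-e^-_1$. For the graphs of Corollary \ref{cor:question}, the variance just found shows that $a(H)=a_\xi$.

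Let $K\subseteq E_n$ be a connected spanning subgraph of $G_n$. Write $\tau(K)$ for its number of spanning trees, and $R_K(e)$ for the effective resistance in $K$ between the endpoints of an edge $e\in E_n$. Among functions $v$ on $\ZZ^d$ with $v(x)=x_1$ outside $B_n$, let $u_K$ minimize $\sum_{e\in K}\nabla v(e)^2$. Put
\[
j_K=\one_K\nabla u_K,\qquad\cE(K)=\|j_K\|^2,\qquad\Delta_A(K)=\cE(K\cup A)-\cE(K)\quad(A\subseteq E_n),
\]
with norms and inner products in $\ell^2(E_n)$. The function $\cE$ is increasing, and $\cE(E_n)=b_n$.

A \emph{flow} is a function on $E_n$ with zero divergence at every vertex of $B_n$; an example is $j_K$. Summation by parts gives
\begin{equation}\label{eq:parts}
\langle\theta,j_K\rangle=\langle\theta,\xi\rangle\qquad\text{for every flow $\theta$ supported on }K.
\end{equation}
In particular $\cE(K)=\langle j_K,\xi\rangle$ and
\begin{equation}\label{eq:pythagoras}
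\|j_{K\cup A}-j_K\|^2=\Delta_A(K).
\end{equation}
Adding one edge $e\notin K$ is a rank one perturbation of the Laplacian. With $R=R_K(e)$, the usual update formulas read
\begin{equation}\label{eq:rankone}
\frac{\tau(K\cup e)}{\tau(K)}=\frac1{1-R_{K\cup e}(e)}=1+R,\qquad\Delta_e(K)=\frac{\nabla u_K(e)^2}{1+R}=(1+R)\,j_{K\cup e}(e)^2.
\end{equation}

\begin{claim}\label{cl:limit}
Let $H$ be as in Corollary \ref{cor:question}, let $j$ be as in Section \ref{sec:corrector}, and put $j_n=j_{H\cap E_n}$. Then
\[
b_n^{-1}\,\EE\,\cE(H\cap E_n)\to a(H)\qquad\text{and}\qquad b_n^{-1}\,\EE\|j_n-j\|^2\to0.
\]
\end{claim}

\begin{proof}
The graph $H\cap E_n$ is connected in $G_n$ because $H$ is everywhere percolating, and it supports the flow $j|_{E_n}$. By \eqref{eq:flux} and \eqref{eq:parts}, we have $\EE\langle j,j_n\rangle=\EE\|j\|^2=a(H)b_n$. Hence
\[
0\leq\EE\|j_n-j\|^2=\EE\,\cE(H\cap E_n)-a(H)b_n.
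\]
The test functions $x_1+\psi(x)\one_{B_n}(x)$, with $\psi$ stationary, show that $\limsup b_n^{-1}\EE\,\cE(H\cap E_n)\leq a(H)$.
\end{proof}

\subsection{The lower bound}

In this subsection $\omega_p$ is restricted to $E_n$. Set $\tau(S)=0$ if $S$ is disconnected in $G_n$. Each spanning tree has $|B_n|$ edges, so summing over the possible values of $T_n$ gives
\begin{equation}\label{eq:law}
\PP(T_n\cup\omega_p=S)=\frac{\tau(S)\,\PP(\omega_p=S)}{p^{|B_n|}\,\tau(E_n)}\qquad(S\subseteq E_n).
\end{equation}
All the trees in $S$ contribute equally. Thus, given $T_n\cup\omega_p$, the tree $T_n$ is a uniform spanning tree of it.

\begin{lemma}\label{lem:finite}
For all $n$ and all $p\in(0,1]$ we have $\EE\,\cE(T_n\cup\omega_p)=pb_n$.
\end{lemma}

\begin{proof}
Let $M$ be the $E_n\times B_n$ incidence matrix and let $\widehat M$ be $M$ with the extra column $\xi$. A subscript $S$ denotes restriction to the rows in $S$. Put $Z(S)=\det(\widehat M_S^\top\widehat M_S)$. By the matrix-tree theorem, $\tau(S)=\det(M_S^\top M_S)$. If $S$ is disconnected, the columns of $M_S$ are dependent and $Z(S)=0$. If $S$ is connected, then $\cE(S)$ is the squared distance from $\xi_S$ to the column space of $M_S$, so $Z(S)=\tau(S)\cE(S)$. By Cauchy--Binet,
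\[
Z(S)=\sum_{U\subseteq S,\ |U|=|B_n|+1}\det(\widehat M_U)^2,\qquad\text{whence}\qquad\EE Z(\omega_p)=p^{|B_n|+1}Z(E_n).
\]
Now \eqref{eq:law} yields $\EE\,\cE(T_n\cup\omega_p)=\EE Z(\omega_p)/(p^{|B_n|}\tau(E_n))=p\,\cE(E_n)$.
\end{proof}

Since $\cF\cap E_n$ dominates $T_n$, Lemma \ref{lem:finite} and Claim \ref{cl:limit} give
\begin{equation}\label{eq:lower}
a(\cF\cup\omega_p)\geq p.
\end{equation}

\subsection{The upper bound}

Fix $p\in(0,1)$ and let $H=\cF\cup\omega_p$. For $e\in H$ and $m\geq1$, let $R^{\mathrm f}_m(e)$ be the resistance across $e$ in the subgraph of $H$ induced by $B_m^{e^-}$. Let $R^{\mathrm w}_m(e)$ be the resistance across $e$ in $H$ with the complement of $B_m^{e^-}$ glued to one vertex. Define
\[
\gamma_m(e)=\frac{1-R^{\mathrm f}_m(e)}{1-R^{\mathrm w}_m(e)}\in[0,1],
\]
with $\gamma_m(e)=0$ if $R^{\mathrm f}_m(e)=1$ or $e\notin H$.

\begin{claim}\label{cl:gamma}
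Almost surely the following hold for every $e\in H$.
\begin{enumerate}
\item[(a)] $\PP(e\notin\cF\mid H)\geq1-R^{\mathrm f}_m(e)$.
\item[(b)] If $j(e)\neq0$, then $\gamma_m(e)\to1$ as $m\to\infty$.
\end{enumerate}
\end{claim}

\begin{proof}
Given $T_N\cup\omega_p$, the tree $T_N$ is uniform in it. For large $N$, Kirchhoff's formula and Rayleigh monotonicity therefore bound the conditional probability that $e\in T_N$ by the local quantity $R^{\mathrm f}_m(e)$, computed in $T_N\cup\omega_p$. Multiply this inequality by a non-negative local function of $T_N\cup\omega_p$, take expectations and let $N\to\infty$. This gives (a).

For (b), let $R^{\mathrm w}\leq R^{\mathrm f}$ be the monotone limits as $m\to\infty$. Foster's identity and Rayleigh monotonicity give
\[
\sum_{e\in H,\ e\subseteq B_n}R^{\mathrm f}(e)\leq|B_n|\leq\sum_{e\in H\cap E_n}R^{\mathrm w}(e).
\]
Taking expectations, dividing by $|B_n|$ and letting $n\to\infty$, we see by stationarity that $R^{\mathrm f}=R^{\mathrm w}$ almost surely. Hence $\gamma_m(e)\to1$ whenever $e$ lies on a cycle of $H$.

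Suppose that $e$ lies on no cycle, so that $H\setminus e$ has two components. By \eqref{eq:detour}, \eqref{eq:tail} and Borel--Cantelli, only finitely many lattice edges run between them. Since $d\geq2$, one of them is finite. Summing the divergence of $j$ over it gives $j(e)=0$.
\end{proof}

Let $f_n(p)=\EE\,\cE(H\cap E_n)$, an increasing polynomial in $p$. If $e\in E_n$ lies in $H\setminus\cF$, then $(H\cap E_n)\setminus e$ is still connected in $G_n$. Russo's formula and \eqref{eq:rankone} thus give
\[
pf_n'(p)=\sum_{e\in E_n}\EE\bigg[\one_{\{e\in H\setminus\cF\}}\frac{j_n(e)^2}{1-R_{H\cap E_n}(e)}\bigg].
\]
If $B_m^{e^-}\subseteq B_n$, then $R_{H\cap E_n}(e)\geq R^{\mathrm w}_m(e)$. Conditioning on $H$ and using Claim \ref{cl:gamma}(a), we get
\[
pf_n'(p)\geq\sum_{e:\ B_m^{e^-}\subseteq B_n}\EE[\gamma_m(e)j_n(e)^2].
\]
By Claim \ref{cl:limit}, replacing $j_n$ by $j$ changes the right side by $o(b_n)$. Let $n\to\infty$ and then $m\to\infty$. Claim \ref{cl:gamma}(b), \eqref{eq:flux} and \eqref{eq:lower} give
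\[
\liminf_{n\to\infty}\frac{pf_n'(p)}{b_n}\geq\sum_i\EE[j(e_i)^2]=a(H)\geq p.
\]
This holds for every $p\in(0,1)$, and $f_n(1)=b_n$. By Fatou's lemma,
\[
1-a(\cF\cup\omega_p)=\lim_{n\to\infty}\int_p^1\frac{f_n'(s)}{b_n}\,ds\geq1-p.
\]
Together with \eqref{eq:lower}, this proves $a(\cF\cup\omega_p)=p$. The formula for $\sigma^2$ follows from $\EE[\deg_H(0)]=2(1+(d-1)p)$.\qed

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:asymp}

In this section constants depend only on $d$. The expected degree in $\cF\cup\cF'_\eps$ is $2+O(\eps)$, so it is enough to estimate $a(\cF\cup\cF'_\eps)$.

The upper bound is a domination argument. Let $T_{n,\eps}$ be an $\eps$-percolation on $T_n$, with $\eps<1$. Then $\PP(T_{n,\eps}=S)=\eps^{|S|}(1-\eps)^{|B_n|-|S|}\PP(S\subseteq T_n)$. For $e\notin S$, Rayleigh monotonicity gives
\[
\frac{\PP(T_{n,\eps}=S\cup e)}{\PP(T_{n,\eps}=S)}=\frac{\eps}{1-\eps}\,\PP(e\in T_n\mid S\subseteq T_n)\leq\frac{\eps}{d(1-\eps)}
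\]
whenever the denominator is positive; otherwise the numerator vanishes too. Hence $T_{n,\eps}$, and in the limit $\cF'_\eps$, is dominated by Bernoulli percolation with parameter $\eps/(d-(d-1)\eps)$. By Claim \ref{cl:limit} and Theorem \ref{thm:exact},
\[
a(\cF\cup\cF'_\eps)\leq\frac{\eps}{d-(d-1)\eps}.
\]

The lower bound rests on the following estimate.

\begin{lemma}\label{lem:many}
Let $K=T_n\cup\omega'\cup\eta$, where $\omega'$ is a $q$-Bernoulli percolation on $E_n$ with $0<q<1$, $\eta$ is any random subset of $E_n$, and the three are independent. For every non-empty $A\subseteq E_n$,
\begin{equation}\label{eq:many}
\EE\,\Delta_A(K)\leq2^{|A|}q^{-(|A|+1)/2}\sum_{e\in A}\EE[j_K(e)^2].
\end{equation}
\end{lemma}

A given set $A$ is sprinkled with probability of order $q^{|A|}$. The bound \eqref{eq:many} is therefore small enough to make all sets of two or more nearby edges negligible.

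\subsection{Proof of the lower bound assuming \eqref{eq:many}}

Let $\eps$ be small and set
\[
L=\lfloor\eps^{-1/(4d+7)}\rfloor,\qquad p=\Big(1-\frac1L\Big)^2\frac\eps d,\qquad q=\frac{\eps}{8dL}.
\]
These satisfy the hypothesis of Lemma \ref{lem:coupling}. Let $(\omega,\omega',\cF'_\eps)$ be the resulting coupling for $E=E_n$, taken independent of $T_n$.

Let $\mathcal A$ be the family of subsets of $E_n$ that have at least two edges and form a single $L$-cluster. At most $(CL^d)^m$ of those of size $m$ contain a given edge. Hence
\begin{equation}\label{eq:kappa}
\kappa:=\max_{e\in E_n}\sum_{A\in\mathcal A,\ A\ni e}|A|^2(4\eps)^{|A|}q^{-(|A|+1)/2}\leq q^{-1/2}\sum_{m\geq2}m^2\Big(\frac{CL^d\eps}{\sqrt q}\Big)^m\leq CL^{2d+3/2}\sqrt\eps\leq\frac C{L^2}.
\end{equation}

\emph{Step 1: deleting the non-isolated edges of $\omega$.} For $t\in[0,1]$, let $\eta_t$ be obtained from $\omega$ by keeping all isolated edges, and keeping every other $L$-cluster independently with probability $t$. Put $K_t=T_n\cup\omega'\cup\eta_t$ and $f(t)=\EE\,\cE(K_t)$. By Lemma \ref{lem:finite}, $f(1)\geq pb_n$. By Russo's formula,
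\[
f'(t)=\sum_{A\in\mathcal A}\EE\big[\one_{\{A\text{ is an $L$-cluster of }\omega\}}\Delta_A(K_t^A)\big],
\]
where $K_t^A$ is the graph obtained when $A$ is not kept. On the indicated event, deleting $A$ from $\omega$ leaves the other $L$-clusters unchanged. So $K_t^A$ is the graph $K_t$ of the reduced configuration. The deletion is injective and divides probabilities by $(p/(1-p))^{|A|}\leq(2\eps)^{|A|}$. By \eqref{eq:many} and \eqref{eq:kappa},
\[
f'(t)\leq\sum_{A\in\mathcal A}(2\eps)^{|A|}\,\EE\,\Delta_A(K_t)\leq\kappa\sum_{e\in E_n}\EE[j_{K_t}(e)^2]=\kappa f(t).
\]
Therefore
\begin{equation}\label{eq:f0}
f(0)\geq e^{-\kappa}pb_n.
\end{equation}

\emph{Step 2: rerouting the current.} Let $K^*=T_n\cup(\cF'_\eps\cap E_n)$. By Lemma \ref{lem:coupling}(a) we have $\eta_0\subseteq K^*$. For each $e\in\omega'\setminus\cF'_\eps$, remove the current $j_{K_0}(e)$ from $e$ and send it along a simple path given by Lemma \ref{lem:coupling}(b). The result is a flow $\theta=j_{K_0}+h$ supported on $K^*$. Here $h$ is a linear combination of cycles of $\ZZ^d$, so $\langle h,\xi\rangle=0$.

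Each of these cycles lies in one $L$-cluster $A\in\mathcal A$ of $\omega\cup\omega'$. On $A$ we have $|h|\leq\sum_{e\in A}|j_{K_0}(e)|$, and so
\[
\|h\|^2\leq\sum_{A\in\mathcal A}\one_{\{A\text{ is an $L$-cluster of }\omega\cup\omega'\}}\,|A|^2\sum_{e\in A}j_{K_0}(e)^2.
\]
On the indicated event, delete $A$ from both $\omega$ and $\omega'$, and let $\widetilde K$ be the graph $K_0$ of the reduced configuration. No other edge of $\omega\cup\omega'$ is close to $A$, so $\widetilde K\subseteq K_0\subseteq\widetilde K\cup A$. By \eqref{eq:pythagoras},
\[
\sum_{e\in A}j_{K_0}(e)^2\leq2\sum_{e\in A}j_{\widetilde K}(e)^2+2\Delta_A(\widetilde K).
\]
The configurations leading to a given reduced one have total probability at most $\big(\frac{p+q}{1-p-q}\big)^{|A|}\leq(2\eps)^{|A|}$ times its own. Using \eqref{eq:many} and \eqref{eq:kappa} again,
\[
\EE\|h\|^2\leq\sum_{A\in\mathcal A}|A|^2(2\eps)^{|A|}\Big(2\sum_{e\in A}\EE[j_{K_0}(e)^2]+2\,\EE\,\Delta_A(K_0)\Big)\leq4\kappa f(0).
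\]

By \eqref{eq:parts} we have $\langle\theta,j_{K^*}\rangle=\langle\theta,\xi\rangle=\cE(K_0)$. Taking expectations and applying Cauchy--Schwarz,
\[
f(0)\leq(1+2\sqrt\kappa)\,f(0)^{1/2}\,\big(\EE\,\cE(K^*)\big)^{1/2}.
\]
With \eqref{eq:f0} and \eqref{eq:kappa}, this gives $\EE\,\cE(K^*)\geq(1-C/L)\,\eps b_n/d$, uniformly in $n$. Since $(\cF\cup\cF'_\eps)\cap E_n$ dominates $K^*$, Claim \ref{cl:limit} yields $a(\cF\cup\cF'_\eps)\geq(1-C/L)\,\eps/d$.\qed

\subsection{Proof of \eqref{eq:many}}

The bias in \eqref{eq:law} favours the insertion of edges that bridge a high resistance. The next claim shows that this remains true after adding $\eta$.

\begin{claim}\label{cl:insert}
Let $K$ be as in Lemma \ref{lem:many}. For every $S\subseteq E_n$ and every function $g\geq0$,
\[
\EE\bigg[\one_{\{S\cap K=\emptyset\}}\frac{\tau(K\cup S)}{\tau(K)}\,g(K\cup S)\bigg]\leq q^{-|S|}\,\EE[g(K)].
\]
\end{claim}

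\begin{proof}
Condition on $\eta$, which we may assume is disjoint from $S$. Let $J$ be a possible value of $T_n\cup\omega'$ that is disjoint from $S$, and let $K=J\cup\eta$. Insert the edges of $S$ one at a time. By \eqref{eq:rankone} and Rayleigh monotonicity, $\tau(K\cup S)/\tau(K)\leq\tau(J\cup S)/\tau(J)$. By \eqref{eq:law},
\[
\PP(T_n\cup\omega'=J)\,\frac{\tau(J\cup S)}{\tau(J)}=\Big(\frac{1-q}q\Big)^{|S|}\PP(T_n\cup\omega'=J\cup S).
\]
Multiply by $g(J\cup S\cup\eta)$ and sum over $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:many}]
Put $m=|A|$ and $\lambda=q^{-1/2}$. For $S\subset A$ and $e\in A\setminus S$ define
\[
Y(S,e)=\one_{\{(S\cup e)\cap K=\emptyset\}}\frac{\tau(K\cup S)}{\tau(K)}\,\Delta_e(K\cup S)=\one_{\{(S\cup e)\cap K=\emptyset\}}\frac{\tau(K\cup S\cup e)}{\tau(K)}\,j_{K\cup S\cup e}(e)^2,
\]
where the equality is \eqref{eq:rankone}. Claim \ref{cl:insert}, applied to $S\cup e$, gives
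\begin{equation}\label{eq:Y}
\EE\,Y(S,e)\leq\lambda^{2|S|+2}\,\EE[j_K(e)^2].
\end{equation}

We now add the edges of $A\setminus K$ to $K$ greedily. Start with $S=\emptyset$. As long as some $e\in A\setminus(K\cup S)$ satisfies $1+R_{K\cup S}(e)>\lambda$, add it to $S$. At all times $\tau(K\cup S)/\tau(K)\geq\lambda^{|S|}$, so each step increases $\cE$ by at most $\lambda^{-|S|}Y(S,e)$.

If exactly one edge remains when the procedure stops, the same bound applies to it. If two or more remain, then $|S|\leq m-2$. In that case we use $u_{K\cup S}$ as a test function, and \eqref{eq:rankone} shows that adding all the remaining edges $e$ increases $\cE$ by at most
\[
\sum_e\nabla u_{K\cup S}(e)^2\leq\lambda\sum_e\Delta_e(K\cup S)\leq\lambda^{1-|S|}\sum_eY(S,e).
\]
No pair $(S,e)$ is used twice. In all cases, therefore,
\[
\Delta_A(K)\leq\sum_{e\in A}\Big(\lambda^{1-m}\,Y(A\setminus e,e)+\sum_{S\subseteq A\setminus e,\ |S|\leq m-2}\lambda^{1-|S|}\,Y(S,e)\Big).
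\]
By \eqref{eq:Y}, each of the $2^{m-1}$ terms attached to $e$ has expectation at most $\lambda^{m+1}\EE[j_K(e)^2]$. This proves \eqref{eq:many}.
\end{proof}

\end{document}
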